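\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the small time large deviation principle for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Jegaraj's small time large deviation principle for Hilbert space valued stochastic evolution equations with Lipschitz coefficients, uniformly over compact sets of initial values. Both bounds follow from the finite dimensional Schilder theorem and one moment estimate, in which the diffusion coefficient is compared with a smooth deterministic function of time. The solution is not discretised, the coefficients are not truncated and the measure is not changed. The two additional assumptions in~\cite{Je}, on the semigroup and on the diffusion coefficient, are not needed.
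\end{abstract}

\section{Introduction}

This paper concerns the behaviour over short time intervals of the mild solution $X_x$ of
\begin{equation}\label{see}
dX(t)=(AX(t)+F(t,X(t)))\,dt+G(X(t))\,dW(t),\qquad X(0)=x,
\end{equation}
in a Hilbert space $H$. Here $A$ generates a strongly continuous semigroup $(S(t))_{t\ge0}$, the coefficients $F$ and $G$ are Lipschitz, and $W$ is a cylindrical Wiener process. Jegaraj~\cite{Je} proved that the laws of $(X_x(\epsilon t))_{t\in[0,1]}$ satisfy a large deviation principle in $C([0,1];H)$ as $\epsilon\to0$, with bounds that are uniform for $x$ in compact sets. His upper bound assumes a norm equicontinuity property of the semigroup and a uniform finite rank approximation property of $G$. We prove the same bounds by a shorter argument that uses neither assumption.

The problem goes back to Varadhan~\cite{Va} in finite dimensions. Zhang~\cite{Zh} treated Hilbert spaces by showing that, in a weaker norm, the solution is exponentially equivalent to the solution of the equation without drift. This method was developed further by Xu and Zhang~\cite{XZ} and by Li, Liu and Xie~\cite{LLX}. It takes as an input the large deviation principle for the driftless equation, which still has multiplicative noise. Another general method rests on the variational representation of Budhiraja and Dupuis~\cite{BD}. Salins~\cite{Sa} derived from that representation a criterion for uniform large deviations, and applied it to the small noise problem with an arbitrary strongly continuous semigroup. We use neither of these inputs. The only large deviation result we quote is Schilder's theorem for finite dimensional Brownian motion.

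Our plan is that of Azencott~\cite{Az} and Priouret~\cite{Pr}, which Peszat~\cite{Pe} and then Jegaraj followed for the upper bound. One shows that, when the noise stays near a given path, the solution is extremely unlikely to stray from the corresponding controlled trajectory $z$. Almost all the work lies in this estimate. In~\cite{Je} one first reduces to bounded $G$; the estimate then takes a Girsanov transformation, an auxiliary proposition and five lemmas, in which $G(X(s))$ is approximated using the values of the solution on a time grid.

Our simplification is to compare $G(X(s))$ instead with a \emph{deterministic} function $\Psi(s)$ close to $G(z(s))$. We may take $\Psi$ smooth, of finite rank and with range in $D(A)$, so its stochastic convolution is bounded pathwise by integration by parts. The remaining integrand $G(X)-\Psi$ is controlled by $|X-z|$, the very quantity being estimated. In $L^p(\Omega)$, with $p$ a small multiple of $1/\epsilon$, its contribution can be absorbed into the left hand side. Moments of order $1/\epsilon$ are a familiar tool in this subject; see~\cite{XZ,LLX}. The splitting around $G(z)$ is the stochastic counterpart of the one used in~\cite[Section 3]{Je} for the controlled equation.

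Section~\ref{s:results} states the results, Section~\ref{s:rate} treats the rate function and Section~\ref{s:exp} states the main estimate. The two bounds are deduced from it in Sections~\ref{s:lower} and~\ref{s:upper}, and it is proved in Section~\ref{s:key}. The appendix proves the standard moment inequality that we use.

\section{Problem formulation and results}\label{s:results}

Let $(H,|\cdot|)$ and $(U,|\cdot|_U)$ be real separable Hilbert spaces. The space $L_2(U,H)$ of Hilbert--Schmidt operators has norm $\|\cdot\|_{\HS}$. We write $\|\cdot\|_\infty$ for the supremum norm of a function from $[0,1]$ to any of these spaces, $\|\cdot\|_{L^p}$ for the $L^p(\Omega)$ norm of a random variable with values in any of them, and $\|\phi\|$ for the norm of $\phi\in L^2([0,1];U)$.

Let $A$, with domain $D(A)$, generate a strongly continuous semigroup $(S(t))_{t\geq0}$ on $H$, and put
\[
M:=\sup_{t\in[0,1]}\|S(t)\|_{L(H,H)},\qquad S_\epsilon(t):=S(\epsilon t).
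\]
Let $F:[0,1]\times H\to H$ be Borel and let $G:H\to L_2(U,H)$. We assume that, for some $\nu\in L^2([0,1];\mathbb R)$ and $\Lambda>0$ and for all $t,x,y$,
\begin{align*}
|F(t,x)-F(t,y)|&\le\nu(t)|x-y|,& |F(t,x)|&\le\nu(t)(1+|x|),\\
\|G(x)-G(y)\|_{\HS}&\le\Lambda|x-y|,& \|G(x)\|_{\HS}&\le\Lambda(1+|x|).
\end{align*}
These are our only assumptions on the coefficients. The noise is $W=\sum_k\beta_kg_k$, where $(g_k)$ is an orthonormal basis of $U$ and the $\beta_k$ are independent Brownian motions on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions.

For $\epsilon\in(0,1]$ and $x\in H$, let $X^\epsilon_x$ be the continuous adapted process such that, for each $t\in[0,1]$, almost surely,
\begin{equation}\label{mild}
\begin{split}
X^\epsilon_x(t)=S_\epsilon(t)x&+\epsilon\int_0^tS_\epsilon(t-s)F(\epsilon s,X^\epsilon_x(s))\,ds\\
&+\sqrt\epsilon\int_0^tS_\epsilon(t-s)G(X^\epsilon_x(s))\,dW(s).
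\end{split}
\end{equation}
As in~\cite{Je}, its existence and uniqueness come from the usual fixed point argument (see~\cite[Theorem 7.4]{DPZ}). The process $X_x(\epsilon\,\cdot)$ solves~\eqref{mild} for the Wiener process $\epsilon^{-1/2}W(\epsilon\,\cdot)$ and the filtration $(\mathcal F_{\epsilon t})$. Our estimates are made for one $\epsilon$ at a time, with constants that do not depend on the choice of Wiener process or filtration. They therefore apply equally to $X_x(\epsilon\,\cdot)$, whose law on $C([0,1];H)$ we denote by $\mu^\epsilon_x$.

Probability measures $\mu^\epsilon$ on a Banach space satisfy a \emph{large deviation principle with good rate function} $\mathcal I$ if the sets $\{\mathcal I\le r\}$, $r<\infty$, are compact and
\[
\liminf_{\epsilon\to0}\epsilon\ln\mu^\epsilon(O)\ge-\inf_O\mathcal I,\qquad
\limsup_{\epsilon\to0}\epsilon\ln\mu^\epsilon(C)\le-\inf_C\mathcal I
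\]
for all open $O$ and closed $C$. Our rate function is defined through the controlled equation
\begin{equation}\label{skel}
z^\phi_x(t)=x+\int_0^tG(z^\phi_x(s))\phi(s)\,ds,\qquad t\in[0,1],
\end{equation}
where $\phi\in L^2([0,1];U)$. With $\inf\emptyset=\infty$, set
\[
\mathcal I_x(u):=\inf\{\tfrac12\|\phi\|^2:z^\phi_x=u\},\qquad B_r:=\{\phi:\tfrac12\|\phi\|^2\le r\}.
\]

\begin{thm}\label{t:rate}
\begin{enumerate}
\item Equation~\eqref{skel} has exactly one continuous solution.
\item If $x_m\to x$ in $H$ and $\phi_m\to\phi$ weakly in $L^2([0,1];U)$, then $z^{\phi_m}_{x_m}\to z^\phi_x$ uniformly on $[0,1]$.
\item For compact $K\subset H$ and $r\geq0$, the set $\{z^\phi_x:x\in K,\ \phi\in B_r\}$ is compact in $C([0,1];H)$. Moreover $\{\mathcal I_x\le r\}=\{z^\phi_x:\phi\in B_r\}$.
\end{enumerate}
\end{thm}

The main results are the next two theorems. They are Theorems 2 and 3 of~\cite{Je}, with the assumptions (A1) and (A2) of that paper removed from the latter.

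\begin{thm}\label{t:lower}
For every compact $K\subset H$, every $\phi\in L^2([0,1];U)$ and all $\delta,\gamma>0$, there is $\epsilon_0>0$ such that
\[
P\{\|X^\epsilon_x-z^\phi_x\|_\infty<\delta\}\ge\exp\Big(-\frac{\frac12\|\phi\|^2+\gamma}{\epsilon}\Big)
\qquad(x\in K,\ 0<\epsilon\le\epsilon_0).
\]
\end{thm}

\begin{thm}\label{t:upper}
For every compact $K\subset H$ and all $r,\delta,\gamma>0$, there is $\epsilon_0>0$ such that, with distance measured in $C([0,1];H)$,
\[
P\{\dist(X^\epsilon_x,\{\mathcal I_x\le r\})\ge\delta\}\le\exp\Big(-\frac{r-\gamma}{\epsilon}\Big)
\qquad(x\in K,\ 0<\epsilon\le\epsilon_0).
\]
\end{thm}

\begin{cor}
For each $x\in H$, the measures $\mu^\epsilon_x$ satisfy a large deviation principle on $C([0,1];H)$ with good rate function $\mathcal I_x$.
\end{cor}

\begin{proof}
The level sets are compact by Theorem~\ref{t:rate}. If $O$ is open and $z^\phi_x\in O$, Theorem~\ref{t:lower} gives $\liminf\epsilon\ln\mu^\epsilon_x(O)\ge-\frac12\|\phi\|^2$. If $C$ is closed and $0<r<\inf_C\mathcal I_x$, then $C$ is at positive distance from the compact set $\{\mathcal I_x\le r\}$, so Theorem~\ref{t:upper} gives $\limsup\epsilon\ln\mu^\epsilon_x(C)\le-r$. Now optimise over $\phi$ and $r$.
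\end{proof}

\section{The rate function}\label{s:rate}

The argument in this section is the usual one, and is essentially that of~\cite[Section 3]{Je}.

\begin{proof}[Proof of Theorem~\ref{t:rate}]
(1) The right hand side of~\eqref{skel} defines a $\frac12$-contraction of $C([0,1];H)$ for the equivalent norm $\sup_t|u(t)|\exp(-2\Lambda\int_0^t|\phi(s)|_U\,ds)$.

(2) Let $z=z^\phi_x$ and $T_t\psi:=\int_0^tG(z(s))\psi(s)\,ds$. The operator $T_t$ from $L^2([0,1];U)$ to $H$ is compact, because its adjoint $y\mapsto1_{[0,t]}G(z(\cdot))^*y$ has squared Hilbert--Schmidt norm $\int_0^t\|G(z(s))\|_{\HS}^2\,ds<\infty$. Hence $e_m(t):=T_t(\phi_m-\phi)\to0$ for each $t$. Since $(\phi_m)$ is bounded, the $e_m$ are equicontinuous by the Cauchy--Schwarz inequality, and so $\|e_m\|_\infty\to0$. Gronwall's lemma gives
\[
\|z^{\phi_m}_{x_m}-z\|_\infty\le(|x_m-x|+\|e_m\|_\infty)\,e^{\Lambda\|\phi_m\|}\to0.
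\]

(3) Compactness follows from (2), as $B_r$ is weakly sequentially compact. If $\mathcal I_x(u)\le r$, then $u=z^{\phi_m}_x$ with $\phi_m\in B_{r+1/m}$. A weak subsequential limit $\phi$ lies in $B_r$, and $u=z^\phi_x$ by (2). The other inclusion is immediate.
\end{proof}

\section{Exponential bounds}\label{s:exp}

We use two standard facts. The first is a moment inequality for stochastic convolutions, of which a more general form can be found in~\cite[Section 4]{NV}. It is proved in the appendix.

\begin{lem}\label{l:max}
Let $\kappa:=3M^2$, $\epsilon\in(0,1]$ and $p\ge4$. If $\Phi$ is a bounded predictable $L_2(U,H)$-valued process, then $N(t):=\int_0^tS_\epsilon(t-s)\Phi(s)\,dW(s)$ has a continuous version, and
\[
\big\|\,\|N\|_\infty\big\|_{L^p}\le\kappa\sqrt p\,\sup_{s\in[0,1]}\|\Phi(s)\|_{L^p}.
\]
\end{lem}

For the second, let $\Pi_n$ be the orthogonal projection of $U$ onto $U_n:=\operatorname{span}\{g_k:k\le n\}$, and put
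\[
W_n(t):=\sum_{k\le n}\beta_k(t)g_k,\qquad h^\phi_n(t):=\int_0^t\Pi_n\phi(s)\,ds.
\]
Thus $W_n$ is a standard Brownian motion in the Euclidean space $U_n$.

\begin{thm}[{Schilder; see~\cite[Theorem 5.2.3]{DZ}}]\label{t:schilder}
The laws of $\sqrt\epsilon\,W_n$ on $C([0,1];U_n)$ satisfy a large deviation principle with good rate function $\mathcal J_n$. Here $\mathcal J_n(f)=\frac12\int_0^1|f'(s)|_U^2\,ds$ if $f$ is absolutely continuous and $f(0)=0$, and $\mathcal J_n(f)=\infty$ otherwise.
\end{thm}

Note that $\mathcal J_n(h^\phi_n)\le\frac12\|\phi\|^2$ and that $\{\mathcal J_n\le r\}=\{h^\phi_n:\phi\in B_r\}$.

Our main estimate links $X^\epsilon_x$ to $W_n$. It is the counterpart of~\cite[Proposition 11]{Je}.

\begin{pro}\label{p:key}
Let $K\subset H$ be compact and let $r,a,\delta>0$. There are $n\in\mathbb N$, $b>0$ and $\epsilon_1\in(0,1]$ such that, for all $x\in K$, $\phi\in B_r$ and $\epsilon\in(0,\epsilon_1]$,
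\begin{equation}\label{key}
P\{\|X^\epsilon_x-z^\phi_x\|_\infty\ge\delta,\ \|\sqrt\epsilon\,W_n-h^\phi_n\|_\infty<b\}\le e^{-a/\epsilon}.
\end{equation}
\end{pro}

We first deduce the two theorems from it by Azencott's argument.

\section{The lower bound}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take $n$, $b$ and $\epsilon_1$ from Proposition~\ref{p:key} with $r=a=\frac12\|\phi\|^2+\gamma$. For $x\in K$ and $\epsilon\le\epsilon_1$,
\[
P\{\|X^\epsilon_x-z^\phi_x\|_\infty<\delta\}\ge P\{\|\sqrt\epsilon\,W_n-h^\phi_n\|_\infty<b\}-e^{-a/\epsilon}.
\]
The probability on the right does not involve $x$. Since $\mathcal J_n(h^\phi_n)<a$, Theorem~\ref{t:schilder} shows that it is at least $2e^{-a/\epsilon}$ for all small $\epsilon$.
\end{proof}

\section{The upper bound}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Take $n$, $b$ and $\epsilon_1$ from Proposition~\ref{p:key} with $a=r$. Cover the compact set $\{\mathcal J_n\le r\}$ by open balls of radius $b$ centred at $h^{\phi_1}_n,\dots,h^{\phi_l}_n$, with $\phi_j\in B_r$, and let $O$ be their union. Each $z^{\phi_j}_x$ belongs to $\{\mathcal I_x\le r\}$. Applying~\eqref{key} to each $\phi_j$, we get, for $x\in K$ and $\epsilon\le\epsilon_1$,
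\[
P\{\dist(X^\epsilon_x,\{\mathcal I_x\le r\})\ge\delta\}\le l\,e^{-r/\epsilon}+P\{\sqrt\epsilon\,W_n\notin O\}.
\]
The right hand side does not involve $x$. Since $\mathcal J_n>r$ on the closed complement of $O$, Theorem~\ref{t:schilder} shows that it is at most $e^{-(r-\gamma)/\epsilon}$ for all small $\epsilon$.
\end{proof}

\section{The main estimate}\label{s:key}

\begin{proof}[Proof of Proposition~\ref{p:key}]
\emph{Step 1: choice of $n$, $b$ and $\epsilon_1$.} Put
\[
c:=(2\kappa\Lambda)^{-2},\qquad \eta:=\frac{\delta\,e^{-a/c}}{4+2\sqrt{2r}+1/\Lambda}.
\]
Let $\mathcal P$ be the linear span of the operator valued functions
\[
s\mapsto s^j\langle\,\cdot\,,g_k\rangle_U\,y,\qquad j\in\{0,1,2,\dots\},\quad k\ge1,\quad y\in D(A).
\]
By the density of $D(A)$ in $H$ and the Weierstrass theorem, $\mathcal P$ is dense in $C([0,1];L_2(U,H))$. The set $\mathcal Z:=\{z^\phi_x:x\in K,\ \phi\in B_r\}$ is compact and $G$ is Lipschitz. So there is a finite set $\mathcal P_0\subset\mathcal P$ such that every $G\circ z$, $z\in\mathcal Z$, is within distance $\eta$ of a member of $\mathcal P_0$. Choose $n$ and $\Gamma>0$ such that, for all $\Psi\in\mathcal P_0$,
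\[
\Psi=\Psi\Pi_n\qquad\text{and}\qquad\|\Psi\|_\infty+M\|\Psi'\|_\infty+M\|A\Psi\|_\infty\le\Gamma.
\]
Set $b:=\eta/\Gamma$ and $\rho:=\sup_{z\in\mathcal Z}\|z\|_\infty$. As $t\to0$, $S(t)x\to x$ uniformly on the compact set $K$. We can therefore choose $0<\epsilon_1\le\min\{1,c/4\}$ with
\begin{equation}\label{eps}
\sup_{x\in K}\sup_{t\le\epsilon_1}|S(t)x-x|+M(1+\rho+\delta)\int_0^{\epsilon_1}\nu(s)\,ds+\epsilon_1\Gamma\sqrt{2r}\le\eta.
\end{equation}

\emph{Step 2: a pathwise bound.} Fix $x\in K$, $\phi\in B_r$ and $\epsilon\in(0,\epsilon_1]$. Write $X=X^\epsilon_x$, $z=z^\phi_x$ and $w=\sqrt\epsilon\,W_n-h^\phi_n$, and pick $\Psi\in\mathcal P_0$ with $\|G\circ z-\Psi\|_\infty\le\eta$. Define the stopping time
\[
\tau:=1\wedge\inf\{t\in[0,1]:|X(t)-z(t)|\ge\delta\ \text{ or }\ |w(t)|_U\ge b\},
\]
and put
\[
\Delta:=\sup_{t\le\tau}|X(t)-z(t)|,\qquad\Phi(s):=1_{[0,\tau]}(s)\,\big(G(X(s))-\Psi(s)\big).
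\]
Both $X-z$ and $w$ are continuous and start from $0$. Hence $\tau>0$, $\Delta\le\delta$, and $|w|_U\le b$ on $[0,\tau]$. The process $\Phi$ is predictable, and it is bounded because
\begin{equation}\label{Phi}
\|\Phi(s)\|_{\HS}\le\Lambda\Delta+\eta.
\end{equation}
Let $N$ be its continuous stochastic convolution, as in Lemma~\ref{l:max}.

Subtract~\eqref{skel} from~\eqref{mild}, and write $G(X)=\Psi+(G(X)-\Psi)$ in the stochastic integral. For each $t$, almost surely on $\{t\le\tau\}$, we obtain
\begin{equation}\label{split}
X(t)-z(t)=R_1(t)+R_2(t)+R_3(t)+\sqrt\epsilon\,N(t),
\end{equation}
where
\begin{align*}
R_1(t)&:=S_\epsilon(t)x-x+\epsilon\int_0^tS_\epsilon(t-s)F(\epsilon s,X(s))\,ds,\\
R_2(t)&:=\int_0^t\big(S_\epsilon(t-s)\Psi(s)-G(z(s))\big)\phi(s)\,ds,\\
R_3(t)&:=\int_0^tS_\epsilon(t-s)\Psi(s)\,dw(s).
\end{align*}
Here we used $\Psi=\Psi\Pi_n$ and the stopping rule for It\^o integrals. Since $\Psi\in\mathcal P$, the integrand of $R_3(t)$ is a deterministic $C^1$ function of $s\in[0,t]$. Integration by parts gives the continuous version
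\[
R_3(t)=\Psi(t)w(t)-\int_0^tS_\epsilon(t-s)\big(\Psi'(s)-\epsilon A\Psi(s)\big)w(s)\,ds.
\]
All terms in~\eqref{split} are now continuous in $t$, so almost surely~\eqref{split} holds for all $t\le\tau$ at once.

The identity $S(t)y-y=\int_0^tS(v)Ay\,dv$ for $y\in D(A)$ shows that
$\|S_\epsilon(t-s)\Psi(s)-\Psi(s)\|_{\HS}\le\epsilon\Gamma$. Also $|X|\le\rho+\delta$ on $[0,\tau]$. Thus, for $t\le\tau$,
\begin{align*}
|R_1(t)|&\le|S(\epsilon t)x-x|+M(1+\rho+\delta)\int_0^\epsilon\nu(s)\,ds,\\
|R_2(t)|&\le(\epsilon\Gamma+\eta)\sqrt{2r},\\
|R_3(t)|&\le\Gamma b=\eta.
\end{align*}
Adding these bounds and using~\eqref{eps}, we find that almost surely
\begin{equation}\label{path}
\Delta\le(2+\sqrt{2r})\,\eta+\sqrt\epsilon\,\|N\|_\infty.
\end{equation}

\emph{Step 3: absorption.} Take $p:=c/\epsilon$. Then $p\ge4$ and $\kappa\sqrt{\epsilon p}=1/(2\Lambda)$. By~\eqref{path}, Lemma~\ref{l:max} and~\eqref{Phi},
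\[
\|\Delta\|_{L^p}\le(2+\sqrt{2r})\,\eta+\frac1{2\Lambda}\big(\Lambda\|\Delta\|_{L^p}+\eta\big).
\]
Since $\|\Delta\|_{L^p}\le\delta$ is finite, this rearranges to
\[
\|\Delta\|_{L^p}\le(4+2\sqrt{2r}+1/\Lambda)\,\eta=\delta\,e^{-a/c}.
\]
On the event in~\eqref{key}, $|w|_U$ never reaches $b$ while $|X-z|$ does reach $\delta$, so $\Delta=\delta$. By Markov's inequality, that event has probability at most
\[
\big(\|\Delta\|_{L^p}/\delta\big)^p\le e^{-ap/c}=e^{-a/\epsilon}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Assumption (A1) of~\cite{Je} requires that $\|G(y)-G(y)\Pi_n\|_{\HS}\to0$ uniformly for $y$ in bounded sets. Assumption (A2) requires the maps $t\mapsto S(\epsilon t)$, $\epsilon\in(0,1]$, to be uniformly equicontinuous in operator norm on each interval $[t_0,1]$ with $t_0>0$. They are used there to approximate the integrand uniformly over a ball of possible values of the solution. We approximate only along the compact family $\mathcal Z$ of deterministic paths, and for this density and strong continuity suffice.

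Both assumptions are real restrictions. If $U=H$ is infinite dimensional and $y_0\ne0$, then $G(y)u=\langle y,u\rangle y_0$ violates (A1) for every choice of basis. The translation group on $L^2(\mathbb R)$ violates (A2). Theorems~\ref{t:lower} and~\ref{t:upper} cover both examples.

\section{Appendix}

The following proof combines Zakai's moment inequality~\cite{Za} with the factorisation method of Da Prato, Kwapie\'n and Zabczyk~\cite{DKZ}.

\begin{proof}[Proof of Lemma~\ref{l:max}]
Let $\xi$ be a predictable $L_2(U,H)$-valued process with $\int_0^1\|\xi(s)\|_{L^p}^2\,ds<\infty$, and let $Z(t)=\int_0^t\xi\,dW$. We first show that
\begin{equation}\label{zakai}
\|Z(t)\|_{L^p}^2\le(p-1)\int_0^t\|\xi(s)\|_{L^p}^2\,ds.
\end{equation}
By stopping and Fatou's lemma we may assume that $Z$ is bounded. For any $\theta>0$, It\^o's formula and H\"older's inequality give
\[
E|Z(t)|^p\le f(t):=\theta+\frac{p(p-1)}2\int_0^t\big(E|Z(s)|^p\big)^{1-2/p}\,\|\xi(s)\|_{L^p}^2\,ds.
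\]
Hence $(f^{2/p})'(t)\le(p-1)\|\xi(t)\|_{L^p}^2$ for almost every $t$. Integrating and letting $\theta\to0$ proves~\eqref{zakai}.

Now let $\sigma:=\sup_s\|\Phi(s)\|_{L^p}$, and take a measurable version of
\[
Y(s):=\int_0^s(s-v)^{-1/3}S_\epsilon(s-v)\Phi(v)\,dW(v).
\]
By~\eqref{zakai}, $\|Y(s)\|_{L^p}\le\sqrt{3p}\,M\sigma$ for all $s\in[0,1]$. In particular, $Y\in L^4([0,1];H)$ almost surely. We have $\int_v^t(t-s)^{-2/3}(s-v)^{-1/3}\,ds=2\pi/\sqrt3$ for $v<t$. The stochastic Fubini theorem, which applies because $\Phi$ is bounded, therefore gives for each $t$, almost surely,
\[
N(t)=\frac{\sqrt3}{2\pi}\int_0^t(t-s)^{-2/3}S_\epsilon(t-s)Y(s)\,ds.
\]
Take the right hand side as the version of $N$. Since $\int_0^1s^{-8/9}\,ds=9$, H\"older's inequality yields
\[
\|N\|_\infty\le\frac{\sqrt3}{2\pi}\,9^{3/4}M\Big(\int_0^1|Y(s)|^4\,ds\Big)^{1/4}\le\frac32M\Big(\int_0^1|Y(s)|^p\,ds\Big)^{1/p}.
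\]
The linear map $Y\mapsto N$ sends continuous functions to continuous functions. By the first inequality and density, it sends all of $L^4([0,1];H)$ into $C([0,1];H)$, so $N$ is continuous. Taking $L^p(\Omega)$ norms, we conclude that
\[
\big\|\,\|N\|_\infty\big\|_{L^p}\le\tfrac32\sqrt{3p}\,M^2\sigma\le3M^2\sqrt p\,\sigma.\qedhere
\]
\end{proof}

\end{document}
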